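\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Emission noise of a junction in an Ohmic environment\\ at arbitrary transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite frequency noise of an $N$-channel junction in series with a resistor $R$, at zero temperature and to all orders in backscattering. For $R=(l/m)h/e^2$ with coprime integers $l$ and $m$, we show that the emission noise vanishes identically above $\hbar\omega=meV$, whatever the number of channels and their reflection amplitudes. Just below this cutoff the noise follows a power law. We obtain its exponent and express the bias dependence of its coefficient through the dc differential conductance $G$. For one channel and $m=1$, which includes point contacts in the Laughlin states, the result is the weak tunneling formula multiplied by $\exp[-4l(l+1)(h/e^2)\int G\,dV/V]$. Experimental implications are considered briefly.
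\end{abstract}

\maketitle

\section{Introduction}

A biased conductor radiates. The spectrum of the radiation shows how much energy the transferred charges can hand over to the circuit, and this information is absent from the average current. For noninteracting electrons at zero temperature the spectrum ends at $\hbar\omega=eV$. Interactions let several electrons pool their energy, and emission above the bias has been both calculated and observed~\cite{overbias}.

In this paper, we study the upper end of the spectrum for a junction connected in series with a resistor.

The weak tunneling limit is well understood. Lee and Levitov~\cite{LL} expressed the noise of the tunneling current through the current-voltage characteristic, for any linear environment. They also showed that the current in the leads, which they called the relaxed current, has a different spectrum. At zero temperature, their formula for the tunneling current gives the emission noise
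\begin{equation}
S^e_T(\omega)=e\,I(V-\hbar\omega/e)\,\Theta(eV-\hbar\omega).
\label{LL}
\end{equation}
They left the opposite limit of weak scattering as an open problem. Later work treated ac driving, the radiated field and weak backscattering, at the lowest order in the tunneling or reflection probability~\cite{later}. The Coulomb blockade of the emission noise has also been measured~\cite{Altimiras}.

Less is known beyond the lowest order. One channel in series with a resistor is equivalent to an impurity in a Luttinger liquid with $g=1/(1+R/R_Q)$, where $R_Q=h/e^2$~\cite{SafiSaleur}. The same model describes a point contact in a Laughlin state with filling factor $g$. Its current and zero frequency noise are known exactly~\cite{FLS,SW}. For many channels, dc transport has been studied for small $R$~\cite{KN} and for equivalent channels~\cite{Lukyanov}. Exact fluctuation relations for biased constrictions have been given recently~\cite{Zhang}.

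The finite frequency spectrum itself has been solved for the free fermion value $g=1/2$~\cite{CFW96,Zamoum}. Chamon, Freed and Wen~\cite{CFW96} found there that, for every coupling, the emission stops at $\hbar\omega=eV$ and is singular at that point. They remarked that it was unclear whether the emission stops there for other $g$. For the singularity, they had a power counting argument within the expansion in electron tunneling~\cite{CFW95}, which does not give the amplitude. Lesage and Saleur~\cite{LS} used the Bethe ansatz to obtain the low frequency behavior, and argued for singularities of the form $|\hbar\omega-ngeV|$ at all integers $n$.

Our first goal is to answer the question of Ref.~\cite{CFW96}, and to do so for any number of channels. Let $R/R_Q=l/m$, with coprime positive integers $l$ and $m$. We find that the emission noise in the leads obeys
\begin{equation}
S^e(\omega)=0\qquad\mbox{for}\quad\hbar\omega>meV .
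\label{cutoff}
\end{equation}

Our second goal is to extend Eq.~(\ref{LL}) to arbitrary transmission near this cutoff. We find
\begin{equation}
S^e(\omega)\simeq K(V)\,(meV-\hbar\omega)^{2\Delta-1},
\label{edge}
\end{equation}
where the integer $\Delta$, given in Eq.~(\ref{Delta}), is independent of the transmission. For $N$ equivalent channels with differential conductance $G=dI/dV$,
\begin{equation}
V\frac{d\ln K}{dV}=-2(\Delta-1-l)-\frac{4l}{m}\Big(l+\frac mN\Big)R_Q\,G(V).
\label{flowequal}
\end{equation}
Unequal channels obey a similar equation. For one channel and $R=lR_Q$ we also evaluate the constant of integration, and obtain
\begin{equation}
S^e(\omega)\simeq e\,I(V-\hbar\omega/e)\,
\exp\left[-4l(l+1)R_Q\int_0^{\hbar\omega/e}\frac{G(V')}{V'}\,dV'\right],
\label{main}
\end{equation}
with a relative error of second order in $eV-\hbar\omega$.

These results concern energies at which the environment is purely Ohmic. We derive them to all orders in the backscattering amplitudes, and we do not prove convergence of the series for the noise. Their use at strong backscattering therefore relies on analytic continuation in the bias. For one channel this continuation is explicit, and it reproduces Eq.~(\ref{LL}) including the coefficient.

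In Sec.~\ref{sec:form}, we formulate the problem. In Sec.~\ref{sec:sectors}, we derive a selection rule for the current operator. In Sec.~\ref{sec:cutoff}, the rule is used to obtain the cutoff. In Sec.~\ref{sec:edge}, we calculate the noise near the cutoff and compare it with known limits.

\section{Formulation}
\label{sec:form}

We set $\hbar=e=1$, so that $R_Q=2\pi$. The junction has capacitance $C$ and $N$ channels with energy independent scattering. It is connected to a source $V>0$ through a resistor $R=rR_Q$, with $r>0$. We use the standard bosonic description, which starts from perfectly transmitting channels~\cite{boson,SafiSaleur}.

Without backscattering the circuit is linear. If electromotive forces $f_b$ are inserted in the channels, Kirchhoff's laws give the channel currents
\begin{equation}
2\pi I_a=\sum_b\left[\delta_{ab}-\frac{r}{1+Nr-i\omega RC}\right]f_b .
\label{Kirchhoff}
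\end{equation}
We work far below the frequency $\omega_c=(1+Nr)/RC$ and the electronic cutoff. The matrix in Eq.~(\ref{Kirchhoff}) then becomes
\begin{equation}
g_{ab}=\delta_{ab}-\rho,\qquad \rho=r\kappa,\qquad \kappa=\frac1{1+Nr},
\end{equation}
and $0<\rho<1/N$.

Let $v_at+\theta_a(t)$ be $2\pi$ times the charge that has passed through channel $a$. It will be useful to allow a separate dc bias $V_b$ in each channel, so that $v_a=\sum_bg_{ab}V_b$. In the actual circuit $V_b=V$ and $v_a=v=\kappa V$.

The fluctuations $\theta_a$ are governed by a quadratic Hamiltonian $H_0$, with ground state $|0\rangle$ of energy zero. The fluctuation-dissipation theorem gives
\begin{equation}
\langle\theta_a(t)\theta_b(0)\rangle=-2g_{ab}\ln(0+it)+\mbox{const},\qquad
[\theta_a(t),\theta_b(t')]=-2\pi i\,g_{ab}\,{\rm sgn}(t-t').
\label{theta}
\end{equation}
For an integer vector ${\bf n}$, define $O_{\bf n}={:}\exp(-i\sum_an_a\theta_a){:}$. We call $n=\sum_an_a$ its {\it charge}. These operators multiply as
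\begin{equation}
O_{\bf n}(t)O_{{\bf n}'}(t')=[0+i(t-t')]^{2{\bf n}\cdot g{\bf n}'}\,{:}O_{\bf n}(t)O_{{\bf n}'}(t'){:}\,.
\label{product}
\end{equation}
Hence $O_{\bf n}$ has dimension $\Delta_{\bf n}=\sum_an_a^2-\rho n^2$, and
\begin{equation}
O_{{\bf n}'}(t')O_{\bf n}(t)=q^{nn'}O_{\bf n}(t)O_{{\bf n}'}(t')\quad\mbox{for }t'<t,
\qquad q=e^{2\pi i\rho}.
\label{exchange}
\end{equation}
The exchange phase depends on the charges only, and not on the channels. This is why our arguments work for unequal channels.

Backscattering is described by $H_B=A+\bar A$, where
\begin{equation}
A(t)=\sum_aw_a(t)\,O_{{\bf e}_a}(t),\qquad \bar A(t)=\sum_a\bar w_a(t)\,O_{-{\bf e}_a}(t),
\end{equation}
and ${\bf e}_a$ are unit vectors. The physical amplitudes are
\begin{equation}
w_a(t)=w_a\,h(\eta t)\,e^{-iv_at},\qquad \bar w_a(t)=w_a(t)^* .
\label{sources}
\end{equation}
The switching function $h$ is real and rapidly decreasing, with $h(0)=1$. We choose its Fourier transform to vanish outside $[-1,1]$, and let $\eta\to0$ at the end. The expansion parameters are $|w_a|^2v^{-2\rho}$. Thus the junction is ballistic at high bias, and backscattering grows as the bias is lowered.

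In intermediate steps we treat $w_a(t)$ and $\bar w_a(t)$ as independent functions. With $U=T\exp(-i\int H_B\,dt)$, the Heisenberg operators corresponding to $A$ and $\bar A$ are
\begin{equation}
{\cal A}(t)=iU^{-1}D_tU,\qquad \bar{\cal A}(t)=iU^{-1}\bar D_tU,
\label{Heis}
\end{equation}
where $D_t=\sum_aw_a(t)\,\delta/\delta w_a(t)$, and $\bar D_t$ is defined in the same way with $\bar w_a$.

Backscattering acts on channel $a$ as an electromotive force $-2\pi\,\partial H_B/\partial\theta_a$. Define
\begin{equation}
I_B=\sum_a\frac{\partial H_B}{\partial\theta_a}=i(\bar{\cal A}-{\cal A}).
\end{equation}
By Eq.~(\ref{Kirchhoff}), the tunneling current $I_T=\sum_aI_a$ and the relaxed current $I_R$ in the resistor are
\begin{equation}
I_T(\omega)=I_T^{(0)}(\omega)-\frac{(1-i\omega RC)\,I_B(\omega)}{1+Nr-i\omega RC},\qquad
I_R(\omega)=I_R^{(0)}(\omega)-\frac{I_B(\omega)}{1+Nr-i\omega RC}.
\label{currents}
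\end{equation}
Here $I(\omega)=\int dt\,e^{i\omega t}I(t)$, and $I^{(0)}$ is the current of the linear circuit. Both currents have the average
\begin{equation}
I=\kappa\Big(\sum_b\frac{V_b}{2\pi}-\langle I_B\rangle\Big).
\label{average}
\end{equation}

The emission noise of a current is defined, for $\omega>0$, by
\begin{equation}
S^e_I(\omega)=\int dt\,e^{-i\omega t}\langle\delta I(t)\,\delta I(0)\rangle .
\end{equation}
It is determined by the vector $I(\omega)|0\rangle$. Since $I^{(0)}(\omega)|0\rangle=0$, Eq.~(\ref{currents}) gives $S^e_R=S^e_T/(1+\omega^2R^2C^2)$ at any transmission. For $\omega\ll\omega_c$ the noise in the leads is
\begin{equation}
S^e\equiv S^e_R=\kappa^2S^e_B .
\label{SeB}
\end{equation}
The symmetrized noise of Ref.~\cite{LL} follows from the Kubo formula for stationary states~\cite{Kubo},
\begin{equation}
S_{I_R}(\omega)=\frac1\pi\left[\omega\,{\rm Re}\,Y(\omega,V)+S^e(\omega)\right],
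\label{Kubo}
\end{equation}
where $Y$ is the differential admittance seen by the source.

\section{Charge sectors of current operator}
\label{sec:sectors}

\subsection{Short time behavior}

Every term in the expansion of $U$, of ${\cal A}$, or of products of such operators has the normal ordered form
\begin{equation}
\int\prod_jdt_j\;c(t_1,\ldots,t_k)\prod_jw^{(e_j)}_{a_j}(t_j)\;
{:}\exp\Big[-i\sum_je_j\theta_{a_j}(t_j)\Big]{:}\,.
\label{term}
\end{equation}
Here $e_j=\pm1$, $w^{(+)}=w$ and $w^{(-)}=\bar w$. In ${\cal A}(t)$ one of the $k$ times is fixed at $t$. We assign to this term the vector ${\bf n}=\sum_je_j{\bf e}_{a_j}$ and the charge $n=\sum_je_j$. A subscript on an operator will denote its part of given charge.

The coefficient $c$ is a translation invariant distribution. Adding the exponents in Eq.~(\ref{product}), one finds that it scales as
\begin{equation}
c(\lambda t_1,\ldots,\lambda t_k)=\lambda^{\gamma-k+1}c(t_1,\ldots,t_k),\qquad
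\gamma=\Delta_{\bf n}-1+k\rho .
\label{gamma}
\end{equation}

We claim that
\begin{equation}
\gamma>0\qquad\mbox{if }{\bf n}\ne0\mbox{ and }k\ge2 .
\label{positive}
\end{equation}
Since $\gamma$ is linear in $\rho$, it suffices to examine the ends of the interval $0<\rho<1/N$. At $\rho=0$ we have $\gamma=\sum_an_a^2-1\ge0$. At $\rho=1/N$ we have
\begin{equation}
N\gamma=\sum_{a<b}(n_a-n_b)^2+k-N .
\end{equation}
If the $n_a$ are not all equal, the sum is at least $N-1$, so $N\gamma\ge k-1>0$. If they are all equal, then $k\ge N|n_a|$, so $\gamma\ge0$. In this last case $\gamma$ can vanish at both ends only if $N=k=1$. This proves Eq.~(\ref{positive}).

We use the standard causal construction of time ordered products~\cite{EG}. Lower orders determine a coefficient everywhere except on the diagonal $t_1=\cdots=t_k$. A distribution concentrated on the diagonal is a sum of derivatives of a delta function, and a term with $j$ derivatives has $\gamma=-j$. A coefficient with $\gamma>0$ is therefore fixed by its values off the diagonal. In particular, it is zero if it vanishes there.

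For ${\bf n}=0$ we have $\gamma=k\rho-1>-1$. The only possible counterterm is then a delta function multiplying the identity operator, which is a shift of the ground state energy. It adds the same real, bias independent constant to ${\cal A}$ and $\bar{\cal A}$, and drops out of $I_B$. Apart from this constant, Eq.~(\ref{gamma}) holds exactly for ${\cal A}$ and $\bar{\cal A}$.

\subsection{Selection rule}

From now on $r=l/m$. Then
\begin{equation}
\rho=\frac lp,\qquad p=m+Nl,\qquad pv=mV ,
\end{equation}
and $q$ is a primitive $p$-th root of unity. We will show that
\begin{equation}
{\cal A}=\sum_{n=0}^{p}{\cal A}_n,\qquad \bar{\cal A}=\sum_{n=-p}^{0}\bar{\cal A}_n .
\label{rule}
\end{equation}

The origin of this rule is simple. The commutator of an operator of charge $n$ with $H_B$ at an earlier time contains a factor $1-q^{\pm n}$. The charge can thus change in unit steps until it reaches $0$ or $p$, and there the expansion stops. Such factors are familiar from the real time expansion of the dissipative tight-binding model~\cite{Weiss,SW}, and the associated quantum group structure was used in Ref.~\cite{BLZ}. However, these zeros might be compensated by divergences at coinciding times, as happens in individual terms at $g=1/2$. The following argument takes coinciding times into account.

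Let $w$ stand for the set of all amplitudes, and let $w^{[n]}$ be obtained from it by $w_a\to q^nw_a$, $\bar w_a\to q^{-n}\bar w_a$. Define
\begin{equation}
W^{(n)}[w]=U[w^{[n]}]^{-1}\,U[w],\qquad W^{(0)}=W^{(p)}=1 .
\end{equation}
Suppose that $w=w_1+w_2$, where $w_1$ is nonzero only after some instant and $w_2$ only before it. Then $U[w]=U[w_1]U[w_2]$. By Eq.~(\ref{exchange}), an operator $X_c$ of charge $c$ built from $w_1$ obeys $U[w_2]X_c=X_cU[w_2^{[c]}]$. It follows that
\begin{align}
W^{(n)}[w_1+w_2]&=\sum_cW^{(n)}_c[w_1]\;W^{(n+c)}[w_2],\label{compW}\\
{\cal A}(t)[w_1+w_2]&=\sum_c{\cal A}_c(t)[w_1]\;W^{(c)}[w_2],\label{compA}
\end{align}
where $t$ lies after the separating instant. If $t$ lies before it, ${\cal A}(t)$ does not depend on $w_1$.

We first show that, for $0\le n\le p$, the part $W^{(n)}_c$ vanishes unless $0\le n+c\le p$. We use induction on the number of vertices $k$. For $k\le1$ the statement holds because $|c|\le1$ and $W^{(0)}=W^{(p)}=1$.

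Now let $k\ge2$. If the $k$ times are not all equal, they split into a later and an earlier group, each with fewer than $k$ vertices. In Eq.~(\ref{compW}), the induction hypothesis applied to the first factor keeps $n+c$ between $0$ and $p$. Applied to the second factor, it keeps the final charge in the same range. A coefficient with a forbidden charge thus vanishes off the diagonal. A forbidden charge is nonzero, so Eq.~(\ref{positive}) applies and the coefficient vanishes altogether.

The lowest term of ${\cal A}$ has charge $1$. The same induction, using Eq.~(\ref{compA}), shows that its charges lie between $0$ and $p$. For $\bar{\cal A}$ we start from charge $-1$ and use $W^{(n)}=W^{(n+p)}$. This proves Eq.~(\ref{rule}).

Equation~(\ref{compA}) has one more consequence. If the later group has charge $0$ or $p$, the factor $W$ equals $1$ and there are no earlier vertices. So whenever the vertices of ${\cal A}$ are divided into two nonempty groups in time, the later group has a charge between $1$ and $p-1$. For $\bar{\cal A}$ this charge lies between $1-p$ and $-1$.

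\section{Cutoff of noise spectrum}
\label{sec:cutoff}

Consider a term of ${\cal A}$ or $\bar{\cal A}$ with $k$ vertices and charge $n$, with the amplitudes~(\ref{sources}). The coefficient $c$ is translation invariant. The phases $e^{\mp ivt_j}$ supply the total frequency $nv$, and the switching functions supply at most $k\eta$. The Fourier component of this term at frequency $\omega$ therefore changes the energy $H_0$ by
\begin{equation}
nv-\omega+\delta E,\qquad |\delta E|\le k\eta .
\label{energy}
\end{equation}
If $\omega>nv+k\eta$, it lowers the energy and annihilates $|0\rangle$.

By Eq.~(\ref{rule}), $n\le p$ for every term of $I_B$. Hence, at each order and for small enough $\eta$,
\begin{equation}
I_B(\omega)|0\rangle=0\qquad\mbox{for}\quad\omega>pv=mV .
\end{equation}
This is Eq.~(\ref{cutoff}). The number of channels has dropped out of the cutoff frequency.

For one channel and $m=1$, the result answers the question of Ref.~\cite{CFW96} to all orders for every $g=1/(l+1)$. At filling factor $1/3$, for example, the emission extends to three times the quasiparticle Josephson frequency and no further. The singularities suggested in Ref.~\cite{LS} are thus absent from the emission noise for $n>1/g$.

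Above the cutoff, Eq.~(\ref{Kubo}) reduces to $S_{I_R}=\omega\,{\rm Re}\,Y(\omega,V)/\pi$. The relaxed current obeys the equilibrium form of the fluctuation-dissipation theorem there, although the junction is far from equilibrium. Its excess noise in this range is negative precisely when the bias reduces ${\rm Re}\,Y$.

\section{Noise spectrum near cutoff}
\label{sec:edge}

\subsection{Low energy expansion}

Let $\epsilon=mV-\omega$. For $0<\epsilon<v$, Eq.~(\ref{energy}) shows that only the top sector contributes,
\begin{equation}
I_B(\omega)|0\rangle=-i{\cal A}_p(\omega)|0\rangle ,
\end{equation}
and that this vector has energy $\epsilon$. We now show that ${\cal A}_p$ and $\bar{\cal A}_0$ act as sums of local operators on states of low energy.

Take a term of either operator, with total charge $n=p$ or $n=0$. Let $t_{\min}$ be the time of its earliest vertex, and let $n(s)$ be the charge of the vertices later than $s$. By the last remark of Sec.~\ref{sec:sectors}, $n-n(s)\ge1$ for $t_{\min}<s<t$. On the support of the coefficient we therefore have
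\begin{equation}
\tau\equiv\sum_je_j(t-t_j)=\int_{t_{\min}}^tds\,[n-n(s)]\ \ge\ t-t_{\min}.
\label{tau}
\end{equation}
The bias enters through the factor $e^{-invt}e^{iv\tau}$.

Write $t_j=t-\tau\xi_j$. By Eq.~(\ref{tau}), $0\le\xi_j\le1$. By Eq.~(\ref{gamma}), the integral over times separates into $\int_0^\infty\tau^{\gamma-1}d\tau$ and a distribution of compact support in the $\xi_j$.

Now take a matrix element between states with energies below $E$. A boson of frequency $\omega'$ created or absorbed at vertex $j$ gives a factor $e^{\mp i\omega'\tau\xi_j}$. Because of normal ordering, the total energies created and absorbed are each at most $E$. The matrix element, including the switching functions, is thus a superposition of $e^{i\nu\tau}$ with $|\nu|\le E+k\eta$. The integral
\begin{equation}
\int_0^\infty d\tau\,\tau^{\gamma-1}e^{i(v+\nu)\tau}=\Gamma(\gamma)\,[-i(v+\nu)]^{-\gamma}
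\label{tauint}
\end{equation}
is analytic in $\nu$ for $|\nu|<v$. When $\gamma\le0$, only a constant term needs the subtraction described in Sec.~\ref{sec:sectors}.

For $E<v$ the limit $\eta\to0$ therefore exists, and we may expand in $\nu/v$. This is the Taylor expansion of $\theta_a(t_j)$ about $t$. It produces local operators in order of increasing dimension.

The leading operators in ${\cal A}_p$ are those $O_{\bf n}$ of charge $p$ that have the lowest dimension. Write $n_a=l+m_a$, so that $\sum_am_a=m$. Then $\Delta_{\bf n}=lm+\sum_am_a^2$, and its minimum is
\begin{equation}
\Delta=lm+\min\Big\{\sum_am_a^2:\ m_a\mbox{ integers},\ \sum_am_a=m\Big\}.
\label{Delta}
\end{equation}
Thus $\Delta=m(l+m)$ for $N=1$, and $\Delta=m(l+1)$ for $N\ge m$. Denoting the set of minimizing vectors by $M$, we have
\begin{align}
{\cal A}_p(t)&=e^{-ipvt}\sum_{{\bf n}\in M}B_{\bf n}O_{\bf n}(t)+\cdots,\label{expA}\\
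\bar{\cal A}_0(t)&=\alpha+\sum_a\frac{\partial\alpha}{\partial v_a}\,\dot\theta_a(t)+\cdots,\qquad
\alpha=\langle\bar{\cal A}\rangle .\label{expAbar}
\end{align}
The coefficient of $\dot\theta_a$ follows because $\theta_a$ enters Eq.~(\ref{term}) only in the combination $v_at+\theta_a(t)$. The omitted operators have dimension at least $\Delta+1$ in Eq.~(\ref{expA}), and at least $2$ in Eq.~(\ref{expAbar}). The latter include the neutral $O_{\bf n}$ with ${\bf n}\ne0$.

The Fourier transform of $(0+it)^{-2\Delta}$ is $2\pi\epsilon^{2\Delta-1}/\Gamma(2\Delta)$. Equations~(\ref{SeB}) and (\ref{expA}) then give Eq.~(\ref{edge}),
\begin{equation}
S^e(\omega)=K(V)\,\epsilon^{2\Delta-1}\,[1+O(\epsilon)],\qquad
K=\frac{2\pi\kappa^2}{\Gamma(2\Delta)}\sum_{{\bf n}\in M}|B_{\bf n}|^2 .
\label{K}
\end{equation}

\subsection{Equation for amplitude}

The amplitudes $B_{\bf n}$ are infinite series in $|w_a|^2$. The selection rule allows us to sum them without evaluating the terms.

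Let $\bar D=\int\bar D_t\,dt$, which counts the factors $\bar w$, and let
\begin{equation}
\Lambda=iU^{-1}\bar DU=\int dt'\,\bar{\cal A}(t').
\end{equation}
The derivatives $\bar D$ and $D_t$ commute. Differentiating Eq.~(\ref{Heis}) therefore gives the well known identity~\cite{GLZ}
\begin{equation}
\bar D{\cal A}(t)-D_t\Lambda=i[\Lambda,{\cal A}(t)] .
\end{equation}
We take its part of charge $p$. By Eq.~(\ref{rule}), $\Lambda$ contains no positive charges, and ${\cal A}$ contains none above $p$. Hence the top sector obeys a closed equation,
\begin{equation}
\bar D{\cal A}_p(t)=i[\Lambda_0,{\cal A}_p(t)] .
\label{closed}
\end{equation}

Take the Fourier component of Eq.~(\ref{closed}) near the cutoff and apply it to $|0\rangle$. By Eq.~(\ref{energy}), $\Lambda_0$ changes the energy only by $O(\eta)$. All intermediate states thus have energy at most $\epsilon+O(\eta)$, and both expansions (\ref{expA}) and (\ref{expAbar}) may be used.

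The constant $\alpha$ drops out of the commutator. An operator of dimension $d$ in $\bar{\cal A}_0$, integrated over time, gives an extra factor $\epsilon^{d-1}$. Only the terms $\dot\theta_a$ therefore contribute to the leading power. By Eq.~(\ref{theta}),
\begin{equation}
[\dot\theta_a(t'),O_{\bf n}(t)]=-4\pi\,(g{\bf n})_a\,\delta(t-t')\,O_{\bf n}(t).
\end{equation}
Since $v_a=\sum_bg_{ab}V_b$, we obtain
\begin{equation}
\bar DB_{\bf n}=-4\pi B_{\bf n}\sum_bn_b\frac{\partial(i\alpha)}{\partial V_b}.
\label{DB}
\end{equation}

A term of $B_{\bf n}$ with $j$ factors $\bar w$ has $k=p+2j$ vertices. By Eqs.~(\ref{gamma}) and (\ref{tauint}), it is proportional to $v^{-\gamma_0-2j\rho}$, where $\gamma_0=\Delta-1+l$. Hence
\begin{equation}
V\partial_VB_{\bf n}=-(\gamma_0+2\rho\bar D)B_{\bf n}.
\end{equation}
We insert Eq.~(\ref{DB}) and use $\langle I_B\rangle=2\,{\rm Re}(i\alpha)$, which gives
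\begin{equation}
V\partial_V\ln|B_{\bf n}|^2=-2\gamma_0+8\pi\rho\sum_bn_b\frac{\partial\langle I_B\rangle}{\partial V_b}.
\end{equation}

Let $G_b=\partial I/\partial V_b$, evaluated at equal biases, so that $\sum_bG_b=G$. Equation~(\ref{average}) gives $8\pi\rho\,\partial\langle I_B\rangle/\partial V_b=4\rho-4rR_QG_b$. With $p\rho=l$, we arrive at
\begin{equation}
V\frac{d}{dV}\ln|B_{\bf n}|^2=-2(\Delta-1-l)-4rR_Q\sum_bn_bG_b(V).
\label{flow}
\end{equation}
This holds to all orders and for arbitrary amplitudes $w_a$. For equivalent channels $G_b=G/N$, and Eq.~(\ref{flow}) becomes Eq.~(\ref{flowequal}).

\subsection{High bias limit}

The constant of integration is fixed by the lowest order, which has $p$ vertices, all with $e_j=+1$. By Eq.~(\ref{exchange}), $[X_n,A(t')]=(1-q^n)X_nA(t')$ for earlier $t'$. The nested commutators thus give the factor $\prod_{n=1}^{p-1}(1-q^n)=p$. Rotating the time differences to the imaginary axis, we find at high bias
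\begin{equation}
|B_{\bf n}|\simeq p\,v^{-\gamma_0}\prod_a|w_a|^{n_a}\sum_{\{a_j\}}\;
\int_{0=x_1<\cdots<x_p}dx_2\cdots dx_p\;e^{-\sum_jx_j}\prod_{i<j}(x_j-x_i)^{2g_{a_ia_j}} .
\label{high}
\end{equation}
The sum runs over sequences of channels in which $a$ occurs $n_a$ times. The integrand is positive, and the integral converges by Eq.~(\ref{positive}). Hence $K>0$, and the cutoff~(\ref{cutoff}) cannot be lowered. Equations~(\ref{K}), (\ref{flow}) and (\ref{high}) determine the edge of the spectrum in terms of dc quantities.

The same calculation applies at any resistance to the lowest order term of charge $n$. It gives emission up to $\omega=nv$ at order $|w|^{2n}$, with the weight $\prod_{j<n}|1-q^j|^2$. For irrational $R/R_Q$ this weight never vanishes, and the spectrum has no cutoff.

\subsection{One channel}

For $N=1$ the first correction in Eq.~(\ref{K}) can be included. Here
\begin{equation}
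\sum_je_j\theta(t_j)=p\,\theta(t-\tau/p)+O(\tau^2).
\end{equation}
The shift of the argument gives a factor $e^{-i\epsilon\tau/p}$ in the Fourier transform. It turns $e^{iv\tau}$ into $e^{i\omega\tau/p}$, which amounts to replacing $V$ by $\omega/m$. Therefore
\begin{equation}
S^e(\omega)=K(\omega/m)\,\epsilon^{2\Delta-1}\,[1+O(\epsilon^2)] .
\label{refined}
\end{equation}

Now let $m=1$, so that $p=\Delta=l+1$ and $g=\kappa=1/p$. Equation~(\ref{flowequal}) integrates to
\begin{equation}
K(V)=K_0\,e^{-\Phi(V)},\qquad \Phi(V)=4lp\,R_Q\int_0^V\frac{G(V')}{V'}\,dV' .
\label{Phi}
\end{equation}
We will determine $K_0$ from the high bias limit alone.

The exact characteristic~\cite{FLS} can be written in the integral form~\cite{duality}
\begin{equation}
I(V)=\frac{V}{2\pi p}\int\frac{ds}{2\pi i}\,
\frac{\Gamma(3/2)\,\Gamma(1-s)\,\Gamma(1+ps)}{s\,\Gamma(3/2+ls)}\Big(\frac V{V_0}\Big)^{2ls},
\qquad 0<{\rm Re}\,s<1 .
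\label{IV}
\end{equation}
The poles on the left give the backscattering series, and those on the right give the tunneling series. The pole at $s=-g$ must reproduce the lowest order result $\langle I_B\rangle=2\pi|w|^2v^{2g-1}/\Gamma(2g)$. This fixes the scale $V_0$,
\begin{equation}
\Big(\frac{V_0}2\Big)^l=\frac1p\left[\frac{2\pi|w|}{\Gamma(1+g)}\right]^p .
\label{V0}
\end{equation}
The pole at $s=1$ gives the low bias law
\begin{equation}
I\simeq c_0V^{2l+1},\qquad c_0=\frac{\Gamma(p)^2}{2\pi\Gamma(2p)}\Big(\frac2{V_0}\Big)^{2l}.
\label{low}
\end{equation}

Inserting Eq.~(\ref{IV}) in Eq.~(\ref{Phi}), we find
\begin{equation}
\Phi(V)=2\sqrt\pi\int\frac{ds}{2\pi i}\,
\frac{\Gamma(1-s)\,\Gamma(1+ps)}{s^2\,\Gamma(1/2+ls)}\Big(\frac V{V_0}\Big)^{2ls}.
\label{PhiMB}
\end{equation}
At high bias the double pole at $s=0$ dominates, and $\Phi=4l\ln(2V/V_0)+o(1)$.

On the other hand, the integral in Eq.~(\ref{high}) is now of Selberg type. We use~\cite{Selberg}
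\begin{equation}
\int_{x_j>0}d^nx\prod_jx_j^{\beta-1}e^{-x_j}\prod_{i<j}|x_i-x_j|^{2g}
=\prod_{j=0}^{n-1}\frac{\Gamma(\beta+jg)\,\Gamma(1+(j+1)g)}{\Gamma(1+g)} ,
\end{equation}
with $n=p-1$ and $\beta=1+2g$. The right side equals $P^2/\Gamma(1+g)^p$, where
\begin{equation}
P=\prod_{j=1}^p\Gamma(1+j/p)=p!\,p^{-p-1/2}(2\pi)^{(p-1)/2}
\end{equation}
by the Gauss multiplication formula. We divide by $(p-1)!$ for the ordering of the $x_j$, and use $\gamma_0=2l$, $v=V/p$ and Eq.~(\ref{V0}). The result is
\begin{equation}
|B|\simeq\frac{p!}{2\pi}\Big(\frac{V_0}2\Big)^lV^{-2l},\qquad
K\simeq\frac{\Gamma(p)^2}{2\pi\Gamma(2p)}\Big(\frac{V_0}2\Big)^{2l}V^{-4l}
=c_0\Big(\frac{2V}{V_0}\Big)^{-4l}.
\end{equation}
Comparison with Eq.~(\ref{Phi}) shows that $K_0=c_0$. Finally, $I(\epsilon)=c_0\epsilon^{2l+1}[1+O(\epsilon^{2l})]$, so Eq.~(\ref{refined}) becomes Eq.~(\ref{main}). The exponent in that formula is given explicitly by Eq.~(\ref{PhiMB}).

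At low bias $\Phi\to0$, and Eq.~(\ref{main}) reduces to Eq.~(\ref{LL}). We did not use the weak tunneling theory in the derivation. The equality $K_0=c_0$, valid for every $l$, is thus an independent check of Eq.~(\ref{flow}).

A second check is the case $l=1$. In our notation, the exact spectrum of Ref.~\cite{CFW96} is
\begin{equation}
S^e(\omega)=\frac1{8\pi}\int_{\omega-V/2}^{V/2}dx\,\frac{\Gamma_0^2}{\Gamma_0^2+x^2}\Big(1-\frac{2x}\omega\Big),
\qquad \Gamma_0=4\pi|w|^2 ,
\end{equation}
for $\omega<V$. Expanding about $x=\omega/2$ gives
\begin{equation}
S^e(\omega)=\frac{\epsilon^3}{48\pi\Gamma_0^2}\Big(1+\frac{\omega^2}{4\Gamma_0^2}\Big)^{-2}+O(\epsilon^5).
\end{equation}
Our formulas give $V_0=4\Gamma_0$, $c_0=1/48\pi\Gamma_0^2$ and $\Phi(\omega)=2\ln(1+\omega^2/4\Gamma_0^2)$, in complete agreement.

\subsection{Many channels}

For $N$ equivalent channels and $R=lR_Q$, the exponent is $2l+1$ and Eq.~(\ref{flowequal}) gives
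\begin{equation}
\frac{K(V_2)}{K(V_1)}=\exp\left[-4l\Big(l+\frac1N\Big)R_Q\int_{V_1}^{V_2}\frac{G(V)}V\,dV\right].
\label{many}
\end{equation}
This has a finite limit as $N\to\infty$, which is the case of a metallic junction.

It is generally expected that the junction becomes a weak tunnel junction as $V\to0$. If so, Eq.~(\ref{LL}) fixes $K(0)$, and Eq.~(\ref{main}) holds with $l(l+1)$ replaced by $l(l+1/N)$, up to a relative error $O(\epsilon)$. We have verified this normalization only for $N=1$. Equation~(\ref{many}) does not depend on it.

For $m>1$ and $G\to0$, Eq.~(\ref{flow}) gives $|B_{\bf n}|\propto V^{1+l-\Delta}$. This agrees with power counting in the weak tunneling theory. There each electron tunneling operator has dimension $1+r$, and $m$ of them fuse into an operator of dimension $\sum_am_a^2+rm^2=\Delta$. The amplitude of this process scales as $V^{1+mr-\Delta}$, and $mr=l$. The edge of the spectrum can thus be interpreted as the emission of one photon by $m$ electrons.

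\subsection{Experimental implications}

Resistances $R_Q/m$ have been realized with $m$ ballistic channels in series with a point contact~\cite{Anthore}. Finite frequency emission has also been measured in the fractional quantum Hall regime~\cite{Bisognin}. The table lists our results for some simple cases, with equivalent channels. The second row also describes filling factor $1/3$.

\begin{center}
\begin{tabular}{ccccc}
\hline
$R$ & $N$ & \ cutoff\ \ & \ $2\Delta-1$\ \ & $V\,d\ln K/dV$\\
\hline
$R_Q$ & any & $eV$ & 3 & $-4(1+1/N)R_QG$\\
$2R_Q$ & 1 & $eV$ & 5 & $-24R_QG$\\
$R_Q/2$ & 1 & $2eV$ & 11 & $-8-6R_QG$\\
$R_Q/2$ & $\ge2$ & $2eV$ & 7 & $-4-2(1+2/N)R_QG$\\
\hline
\end{tabular}
\end{center}

Equation~(\ref{main}) relates two measured quantities and has no adjustable parameter. The large exponents make the edge faint, however, and the cutoff may be easier to test. At the lowest order, the emission above $eV$ is proportional to $\sin^2(\pi R/R_Q)$ near an integer value of $R/R_Q$. It should therefore pass through a minimum as $R$ is varied. Finite temperature and finite $\omega_c$ will fill in this minimum, and we have not calculated by how much. In particular, the regime $\hbar\omega\sim e^2/2C$ at high impedance, studied in Ref.~\cite{LL}, lies outside our analysis.

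\section{Conclusion}

We considered the emission noise of a junction in an Ohmic environment, to all orders in backscattering and for any number of channels. When $R/R_Q=l/m$, the current operator contains only a finite range of charges. As a result, the emission vanishes above $\hbar\omega=meV$. The highest charge sector obeys a closed equation, which determines the noise near the cutoff from the dc conductance. For one channel and integer $R/R_Q$, the weak tunneling formula thereby extends to the whole crossover from pinch-off to ballistic transport, with one explicit factor. The shape of the spectrum far from the cutoff is not determined by this calculation.

\end{document}
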